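# Rational Points and Brownian Motion: Counting by Vertical Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiceam, Pavlenkov and Zorin (2026) determined the almost sure asymptotics of the number of rational points with denominators at most $Q$ lying close to the graph of Brownian motion. One of their two main theorems lets the permitted distance vary with the denominator. The other takes it equal to $\delta/Q$, with $\delta$ outside a logarithmic window around $Q^{-5}$.

This note derives both theorems in full from a single mean-square inequality, which has a short proof. The points are counted along one vertical line at a time, so that the probability of hitting a given square is never computed. The only probabilistic inputs on Brownian motion are the independence of its Gaussian increments and the law of its maximum.

The argument also lowers the exponent in the error term of the first theorem from $9/10+\eta$ to $7/8$.

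**Contents**

1. Introduction
2. Counting Rational Points
3. On the Expected Number of Points in a Vertical Section
4. Estimation of the Covariances

## 1. Introduction

### 1.1 The Setup

Fix times $0<T_1<T_2$. Let $B$ be a standard linear Brownian motion and let
$$\mathcal G=\{(t,B(t)) : T_1\le t\le T_2\}.$$
Distances in the plane are taken in the sup-norm. Given a real $Q\ge1$ and positive radii $h_q$, put
$$N(Q)=\#\left\{(p,q,r)\in\mathbb Z^3\ :\ 1\le q\le Q,\quad \operatorname{dist}\Big(\Big(\frac pq,\frac rq\Big),\mathcal G\Big)\le h_q\right\}.\tag{1.1}$$
Two choices of radii are of interest.

- In *asymptotic counting*, $h_q=\xi(q)/(2q)$ for an approximation function $\xi$. The count is then written $\widehat{\mathcal N}_\xi(Q)$.
- In *uniform counting*, $h_q=\delta/Q$ for all $q\le Q$. The count is then written $\mathcal N^\flat(\delta,Q)$.

Counted with multiplicity, the rational points with $q\le Q$ have density about $Q^3/3$ in the plane. The *Area Heuristic* predicts that a uniform count is of the order of this density times the area of the neighbourhood of the curve.

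### 1.2 From Regular to Irregular Curves

For a smooth curve with nonvanishing curvature, the predicted order is $\delta Q^2$. In the range $\delta\gg Q^{-1+\varepsilon}$, Huxley [Hx] came close to the corresponding upper bound, and Vaughan and Velani [VV] attained it. The lower bound is due to Beresnevich, Dickinson and Velani [BDV], and an asymptotic formula to Huang [H].

The Diophantine study of the Brownian graph goes back to Sprindžuk [S], who proved that it is almost surely extremal. The counting problem was solved by Adiceam, Pavlenkov and Zorin [APZ1]. In a sequel [APZ2], they found the order of magnitude of the uniform count for functions whose oscillation on every short interval $I$ is comparable to $|I|^\gamma$, where $0<\gamma<1$. That result requires $\delta\gg Q^{-\alpha}$ with $\alpha<(1-\gamma)/\gamma$, and it does not apply to Brownian motion.

### 1.3 The Counting Theorems for a Brownian Trajectory

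The three statements below are those of [APZ1], with slightly weaker hypotheses and, in the first one, a smaller exponent in the error term.

**First Main Theorem** (Asymptotic Counting). *Let $\xi:\mathbb N\to(0,1]$ be such that $\xi(q)/q$ is nonincreasing, and let $\Xi(Q)=\sum_{q\le Q}q^{3/2}\sqrt{\xi(q)}$. With probability one,*
$$\widehat{\mathcal N}_\xi(Q)=\frac{2\sqrt2}{\sqrt\pi}\,(T_2-T_1)\,\Xi(Q)+O\big(\Xi(Q)^{7/8}\big)\qquad(Q\to\infty).\tag{1.2}$$
*If $\Xi$ is unbounded, this holds for all $Q$ beyond a random threshold, with a constant depending only on $T_2-T_1$. If $\Xi$ is bounded, the constant is an almost surely finite random variable.*

In [APZ1] the error term is, for a given $\eta>0$ and an explicit $V=V(T_1,T_2)\ge1$,
$$\begin{aligned}\mathcal E_\eta(Q)={}&V\max_{q\le Q}\sqrt{q^3\xi(q)}+V\sum_{q\le Q}\sqrt{q\xi(q)}\,\big(\log q+\sqrt{q\xi(q)}\big)\\&+\sqrt{V\,\Xi(Q)}\,\big(1+\Xi(Q)^{2/5+\eta}\big)\,\big|\log (V\,\Xi(Q))\big|^{3/2+\eta}.\end{aligned}$$
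This form follows from (1.2). If $\Xi$ is unbounded, then $\mathcal E_\eta(Q)\ge\Xi(Q)^{9/10}$ for large $Q$. The error in (1.2) is therefore eventually at most $\mathcal E_\eta(Q)$, with constant $1$. If $\Xi$ is bounded, then $\mathcal E_\eta(Q)\ge\sqrt{\xi(1)}$. The error is then $O(\mathcal E_\eta(Q))$, with a constant determined by the trajectory, the data $\xi,T_1,T_2$ being fixed. Neither conclusion is affected by discarding finitely many small denominators, as is done in [APZ1].

**Second Main Theorem** (Uniform Counting). *Let $\delta:\mathbb N\to(0,1/2]$ be any map and let $\eta>0$.*

*(a) If $\delta(Q)Q^5\gg(\log Q)^{2+\eta}$, then with probability one*
$$\mathcal N^\flat(\delta(Q),Q)=(1+o(1))\,\frac{4}{3\sqrt\pi}\,(T_2-T_1)\sqrt{\delta(Q)Q^5}\qquad(Q\to\infty).\tag{1.3}$$

*(b) If $\delta(Q)Q^5\ll(\log Q)^{-2-\eta}$, then with probability one $\mathcal N^\flat(\delta(Q),Q)=0$ for all large $Q$.*

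The logarithms are not needed for convergence in probability.

**Auxiliary Theorem.** *Let $\delta:\mathbb N\to(0,1/2]$ be any map.*

*(a) If $\delta(Q)Q^5\to\infty$, then (1.3) holds with a term $o(1)$ tending to zero in probability.*

*(b) For all $Q$ large enough in terms of $T_1$ and $T_2$,*
$$\mathbb P\big(\mathcal N^\flat(\delta(Q),Q)\ge1\big)\le (T_2-T_1)\sqrt{\delta(Q)Q^5}.$$
*In particular, the count tends to zero in probability if $\delta(Q)Q^5\to0$.*

**Remark.** As observed in [APZ1], the almost sure statements pass to every process whose law on $C[T_1,T_2]$ is absolutely continuous with respect to that of $B$. That paper also determines the asymptotic area of the neighbourhood of $\mathcal G$. This is a separate result, which is neither used nor reproved here.

### 1.4 The Method and its Origins

The proof in [APZ1], which appears to be the only earlier one, starts from the probability that $\mathcal G$ meets one rectangle. This probability is estimated through Owen's $T$-function and summed over shifted lattices. Pairs of squares are treated in four regimes, two of which use the strong Markov property. The first theorem then follows from a Rademacher-type Mean–Variance Lemma, and the four regimes are revisited for the second.

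Here the sum over the numerator $r$ is taken *before* the expectation. For fixed $p$ and $q$, the admissible fractions $r/q$ are those in a random interval $J$. The shape of $J$ depends on the increments of $B$ near time $p/q$, while its position carries an independent Gaussian shift. Averaging over this shift shows that $J$ contains about $q\,\mathbb E|J|$ fractions on average, with a small *relative* error however short $J$ is. The same averaging bounds all the covariances. In each case it reduces to one Riemann-sum inequality, Lemma 3.1.

Several ingredients come from earlier work.

- Vertical sections are used in [APZ1, §2] to compute the area. They are used in [APZ2, §3] to count points by the deterministic estimate $q|J|+O(1)$, which at Brownian regularity gives no main term once $\delta<1/Q$.
- Lemma 3.1 is the classical estimate behind Poincaré's roulette problem; see [F, Chap. II].
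- The second moment strategy is that of [APZ1]. The elementary count with greatest common divisors and the two-parameter grid below also have counterparts there (§§6.4–6.5 and §3.3).
- Passing from a subsequence to the whole sequence by monotonicity is a standard device for strong laws, as in Etemadi [E].

**Organisation of the paper.** Section 2 states the mean-square inequality and deduces the three theorems from it. The inequality is proved in Section 3 (first moment) and Section 4 (second moment).

**Notation and standard properties of Brownian motion.** From now on, implicit constants depend only on $T_1$ and $T_2$ unless otherwise indicated. The length of an interval $J$ is $|J|$, the natural filtration of $B$ is $(\mathcal F_t)$, and
$$\varphi_t(x)=\frac{1}{\sqrt{2\pi t}}\,e^{-x^2/(2t)},\qquad \kappa=\frac{4}{\sqrt\pi}\,(T_2-T_1).$$
Two textbook facts are used; see [MP].

- **(P1)** For $s\ge 0$, the process $(B(s+t)-B(s))_{t\ge0}$ is a Brownian motion independent of $\mathcal F_s$. Its value at time $t>0$ has density $\varphi_t$.
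- **(P2)** Both $\max_{[0,t]}B$ and $-\min_{[0,t]}B$ have the law of $|B(t)|$. Hence the oscillation of $B$ over an interval of length $t$ has mean $\sqrt{8t/\pi}$ and second moment at most $4t$.

## 2. Counting Rational Points

This section reduces the three theorems to one proposition, whose proof occupies Sections 3 and 4.

### 2.1 The Moment Estimates

Attach to the radii in (1.1) the quantities
$$a_q=q^2\sqrt{h_q},\qquad A(Q)=\sum_{q\le Q}a_q,\qquad D(Q)=\sum_{q\le Q}\frac{a_q}{q}.$$

**Proposition 2.1** (Moment Estimates). *Let $Q\ge1$ be real. Assume that the radii $(h_q)_{q\le Q}$ are nonincreasing and that $0<h_q\le1/q$. Then*
$$\mathbb E\,N(Q)=\sum_{q\le Q}\big(\kappa+O(q^{-1/2})\big)\,a_q\tag{2.1}$$
*and*
$$\mathbb E\big[(N(Q)-\kappa A(Q))^2\big]\ll A(Q)\,\big(1+D(Q)\big).\tag{2.2}$$

The constants do not depend on the radii, so the proposition serves for both counting problems.

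### 2.2 Derivation of the First Main Theorem

*Proof.* Take $h_q=\xi(q)/(2q)$. Then $A=\Xi/\sqrt2$, and $\kappa A(Q)$ is the main term in (1.2).

If $A$ is bounded, then so is $\mathbb E\,N(Q)$ by (2.1). By monotone convergence, $N(Q)$ is almost surely bounded, which gives (1.2).

Assume now that $A(Q)\to\infty$. Write $A=A(Q)$ and split the sum $D(Q)$ at $q=A^{2/5}$. Since $a_q\le q^{3/2}$,
$$D(Q)\le\sum_{q\le A^{2/5}}q^{1/2}+A^{-2/5}\sum_{q\le Q}a_q\le 2A^{3/5}.$$
The right-hand side of (2.2) is therefore $O(A^{8/5})$ as soon as $A\ge1$.

For $k\ge1$, the integers $Q$ with $k^8\le A(Q)<(k+1)^8$ form a finite, possibly empty, block. For each $Q$ in this block, Chebyshev's inequality gives
$$\mathbb P\big(|N(Q)-\kappa A(Q)|>k^7\big)\ll k^{64/5-14}=k^{-6/5}.$$
Apply this to the first and last elements of each nonempty block. By the Borel–Cantelli Lemma, almost surely $|N-\kappa A|\le k^7$ at both of these elements for all large $k$. As $N$ is nondecreasing, every $Q$ in the block then satisfies
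$$|N(Q)-\kappa A(Q)|\le k^7+\kappa\big((k+1)^8-k^8\big).$$
For large $k$ this is at most $(1+9\kappa)k^7\le(1+9\kappa)\,\Xi(Q)^{7/8}$. $\square$

### 2.3 Derivation of the Auxiliary Theorem and of the Second Main Theorem

For reals $Q\ge1$ and $0<h\le1/Q$, let $N(h,Q)$ be the count (1.1) with all radii equal to $h$. It is nondecreasing in both variables. Put
$$M=M(h,Q)=Q^3\sqrt h,\qquad \rho(h,Q)=\frac{N(h,Q)}{M}-\frac\kappa3.$$
When $h=\delta/Q$, one has $N(h,Q)=\mathcal N^\flat(\delta,Q)$ and $M=\sqrt{\delta Q^5}$, so that (1.3) says that $\rho\to0$.

For constant radii, $A(Q)=M/3+O(M/Q)$ and $D(Q)\le M/Q$. Proposition 2.1 thus yields
$$\mathbb E\,N(h,Q)=\Big(\frac\kappa3+O(Q^{-1/2})\Big)M\tag{2.3}$$
and
$$\mathbb E\big[\rho(h,Q)^2\big]\ll\frac1M+\frac1Q.\tag{2.4}$$

*Proof of the Auxiliary Theorem.* Part (a) follows from (2.4) and Chebyshev's inequality. Part (b) follows from (2.3) and Markov's inequality, because $\kappa/3<T_2-T_1$. $\square$

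*Proof of the Second Main Theorem, part (a).* Fix $\lambda\in(1,5/4]$. Let $\Gamma$ be the set of pairs $(h,Q)=(\lambda^{-2m},\lambda^i)$, with $i\ge1$ and $m$ integers, such that
$$hQ\le1\qquad\text{and}\qquad M=\lambda^{3i-m}\ge i^{1+\eta/3}.$$
For a given $i$, these conditions force $1\le m\le3i$, and the values of $1/M$ form a geometric progression bounded by $i^{-1-\eta/3}$. Hence, by (2.4),
$$\mathbb E\sum_{(h,Q)\in\Gamma}\rho(h,Q)^2\ \ll_\lambda\ \sum_{i\ge1}\big(i^{-1-\eta/3}+i\lambda^{-i}\big)<\infty.$$
The series $\sum_\Gamma\rho^2$ therefore converges almost surely, and then $\rho\to0$ along $\Gamma$ as $i\to\infty$.

Now let $Q$ be a large integer, $h=\delta(Q)/Q$ and $M=M(h,Q)$. Choose consecutive powers $h_\pm$ of $\lambda^2$ and consecutive powers $Q_\pm$ of $\lambda$ with
$$h_-\le h\le h_+,\qquad Q_-\le Q\le Q_+.$$
Then $h_\pm Q_\pm\le\lambda^3/2<1$, and both numbers $M(h_\pm,Q_\pm)$ lie between $\lambda^{-4}M$ and $\lambda^4M$. By hypothesis, $M/(\log Q)^{1+\eta/3}\to\infty$. So both pairs $(h_\pm,Q_\pm)$ belong to $\Gamma$ once $Q$ is large. From
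$$N(h_-,Q_-)\le N(h,Q)\le N(h_+,Q_+)$$
it follows that, almost surely,
$$\lambda^{-4}\,\frac\kappa3\le\liminf_{Q\to\infty}\frac{N(h,Q)}M\le\limsup_{Q\to\infty}\frac{N(h,Q)}M\le\lambda^4\,\frac\kappa3.$$
Letting $\lambda$ decrease to $1$ along a sequence proves (1.3). $\square$

*Proof of the Second Main Theorem, part (b).* By hypothesis, there is a constant $C$ such that, for large $i$ and $2^{i-1}<Q\le2^i$,
$$\frac{\delta(Q)}Q\le b_i:=C\,2^{-6i}\,i^{-2-\eta}\le 2^{-i}.$$
For such $Q$ one has $\mathcal N^\flat(\delta(Q),Q)\le N(b_i,2^i)$. By (2.3), $\mathbb E\,N(b_i,2^i)\ll\sqrt C\,i^{-1-\eta/2}$, which is summable. Almost surely, the nonnegative integers $N(b_i,2^i)$ thus have a finite sum, and so they vanish for all large $i$. $\square$

## 3. On the Expected Number of Points in a Vertical Section

This section proves the first moment estimate (2.1). Its two lemmata are used again in Section 4. The hypotheses of Proposition 2.1 are assumed from here on.

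### 3.1 Decomposition into Sections

Fix $q\le Q$ and write $h=h_q$. For each integer $p$ such that the time interval
$$I=I_{p,q}=\Big[\frac pq-h,\ \frac pq+h\Big]\cap[T_1,T_2]$$
is nonempty, define the *section* $J$ and its count $X$ by
$$J=J_{p,q}=\Big[\min_IB-h,\ \max_IB+h\Big],\qquad X=X_{p,q}=\#\Big\{r\in\mathbb Z:\frac rq\in J\Big\}.$$
Only such integers $p$ are considered below. By the Intermediate Value Theorem, $(p/q,r/q)$ is within distance $h$ of $\mathcal G$ exactly when $r/q\in J$. Therefore
$$N(Q)=\sum_{q\le Q}Y_q,\qquad\text{where}\qquad Y_q=\sum_pX_{p,q}.$$
Since $|I|\le2h$ and $h\le1$, property (P2) gives
$$\mathbb E|J|=\sqrt{8|I|/\pi}+2h\ll\sqrt h,\qquad \mathbb E\big[|J|^2\big]\ll h.\tag{3.1}$$
In particular, $X\le q|J|+1$ is square integrable.

### 3.2 Averaging over the Position of a Section

**Lemma 3.1** (Gaussian Riemann Sums). *For every integer $n\ge1$ and all reals $t>0$ and $x$,*
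$$\Big|\sum_{r\in\mathbb Z}\varphi_t\Big(x+\frac rn\Big)-n\Big|\le\frac1{\sqrt t}.$$

*Proof.* For $0<v<\varphi_t(0)$, the set $U_v=\{\varphi_t>v\}$ is a bounded interval. The number of points of $x+\frac1n\mathbb Z$ in it differs from $n|U_v|$ by at most $1$. Integrating in $v$ shows that the sum differs from $n\int\varphi_t=n$ by at most $\varphi_t(0)\le t^{-1/2}$. $\square$

**Lemma 3.2** (Conditional Mean of a Section Count). *Let $s=\min I$ and $0\le u<s$. Then, almost surely,*
$$\Big|\,\mathbb E[X\mid\mathcal F_u]-q\,\mathbb E|J|\,\Big|\le\frac{\mathbb E|J|}{\sqrt{s-u}}.$$

*Proof.* By (P1), the interval $K=J-B(s)$, the increment $B(s)-B(u)$ and the $\sigma$-algebra $\mathcal F_u$ are independent. Also, $r/q\in J$ means that $y=r/q-B(s)$ lies in $K$. Hence
$$\mathbb E[X\mid\mathcal F_u,K]=\int_K\ \sum_{r\in\mathbb Z}\varphi_{s-u}\Big(\frac rq-y-B(u)\Big)\,dy.$$
By Lemma 3.1, this differs from $q|K|$ by at most $|K|/\sqrt{s-u}$. It remains to average over $K$, noting that $|K|=|J|$. $\square$

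### 3.3 The First Moment

*Proof of (2.1).* Lemma 3.2 with $u=0$, together with $s\ge T_1$ and (3.1), gives
$$\mathbb E\,X=(q+O(1))\,\mathbb E|J|\ll q\sqrt h.\tag{3.2}$$
As $qh\le1$, there are $q(T_2-T_1)+O(1)$ values of $p$, and $|I|=2h$ for all but $O(1)$ of them. Thus, by (3.1),
$$\sum_p\mathbb E|J_{p,q}|=\kappa q\sqrt h+O\big(\sqrt h+qh\big)=\big(\kappa+O(q^{-1/2})\big)\,q\sqrt h.$$
By (3.2), $\mathbb E\,Y_q=(\kappa+O(q^{-1/2}))\,a_q$. Summing over $q$ gives (2.1). $\square$

## 4. Estimation of the Covariances

This last section establishes the following bound and deduces the mean-square inequality (2.2) from it.

**Proposition 4.1** (Covariance of Two Denominators). *For $1\le q\le q'\le Q$,*
$$\operatorname{Cov}(Y_q,Y_{q'})\le C\Big(\frac{a_qa_{q'}}{q}+\gcd(q,q')^2\sqrt{h_{q'}}\Big),$$
*where $C$ depends only on $T_1$ and $T_2$.*

Fix $q\le q'$ and set
$$d=\gcd(q,q'),\qquad L=\frac{qq'}d,\qquad h=h_q\ \ge\ h'=h_{q'}.$$
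The symbols $I,J,X$ refer to $(p,q)$, and $I',J',X'$ to $(p',q')$.

**Lemma 4.2** (Differences of Fractions). *For all integers $n,n'$, there is an integer $j$ with*
$$\frac nq-\frac{n'}{q'}=\frac jL.$$
*For a given $j$, a solution $(n,n')$ is determined by $n'/q'$, and the possible values of $n'/q'$ lie in one translate of $\frac1d\mathbb Z$.*

*Proof.* Both $q$ and $q'$ divide $L$, and $n$ is determined by $j$ and $n'$. If $(n,n')$ and $(m,m')$ give the same $j$, then $(n'-m')/q'=(n-m)/q$ lies in $\frac1q\mathbb Z\cap\frac1{q'}\mathbb Z=\frac1d\mathbb Z$. $\square$

Call $j=L(p/q-p'/q')$ the *index* of the pair $(p,p')$. Both fractions lie in $[T_1-1,T_2+1]$. Hence, by Lemma 4.2,
$$|j|\ll L,\qquad\text{and each index belongs to }O(d)\text{ pairs }(p,p').\tag{4.1}$$
The sum $\operatorname{Cov}(Y_q,Y_{q'})=\sum_{p,p'}\operatorname{Cov}(X,X')$ is split according to whether $|j|>4hL$ or not.

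### 4.1 Regime 1: Distant Sections

Suppose that $|j|>4hL$. Then $I$ and $I'$ are separated by a gap
$$g\ge\frac{|j|}L-2h\ge\frac{|j|}{2L}.$$
Assume first that $I$ precedes $I'$, and let $u=\max I$, so that $X$ is $\mathcal F_u$-measurable. By Lemma 3.2, $\mathbb E[X'\mid\mathcal F_u]$ lies within $\mathbb E|J'|/\sqrt g$ of the constant $q'\,\mathbb E|J'|$. So does its mean $\mathbb E X'$. By (3.1) and (3.2),
$$|\operatorname{Cov}(X,X')|=\Big|\mathbb E\Big[X\big(\mathbb E[X'\mid\mathcal F_u]-\mathbb EX'\big)\Big]\Big|\le\frac{2\,\mathbb EX\ \mathbb E|J'|}{\sqrt g}\ll q\sqrt{\frac{hh'}g}.$$
If $I'$ precedes $I$, the same bound holds with $q'$ in place of $q$. Since $q\le q'$, it follows from (4.1) that this regime contributes
$$\ll\ d\,q'\sqrt{hh'}\sum_{1\le|j|\ll L}\sqrt{\frac L{|j|}}\ \ll\ dL\,q'\sqrt{hh'}\ =\ \frac{a_qa_{q'}}q.\tag{4.2}$$

### 4.2 Regime 2: Neighbouring Sections

By (4.1), the number of pairs $(p,p')$ with $|j|\le4hL$ is
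$$\ll d\,(1+hL)=d+qq'h.$$
For each of them, use $\operatorname{Cov}(X,X')\le\mathbb E[XX']$.

By (P1), the pair of intervals $K=J-B(T_1)$, $K'=J'-B(T_1)$ is independent of $B(T_1)$. Write $XX'$ as a sum over $(r,r')$ and integrate each term in the variable $y=r'/q'-B(T_1)$. This gives
$$\mathbb E[XX'\mid K,K']=\int_{K'}\ \sum_{r,r'\in\mathbb Z}\varphi_{T_1}\Big(\frac{r'}{q'}-y\Big)\,\mathbf 1_K\Big(\frac rq-\frac{r'}{q'}+y\Big)\,dy.$$
Fix $y$. By Lemma 4.2, the indicator allows at most $1+L|K|$ values of the difference $r/q-r'/q'$. For each of these values, $r'/q'$ runs without repetition through a subset of one translate of $\frac1d\mathbb Z$. By Lemma 3.1, the corresponding Gaussian terms add up to at most $d+T_1^{-1/2}\ll d$. The integrand is therefore $O(d+qq'|K|)$. The Cauchy–Schwarz inequality and (3.1) now give
$$\mathbb E[XX']\ll d\,\mathbb E|J'|+qq'\,\mathbb E\big[|J|\,|J'|\big]\ll\big(d+qq'\sqrt h\big)\sqrt{h'}.$$

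Up to a constant, this regime thus contributes at most
$$\begin{aligned}\big(d+qq'h\big)\big(d+qq'\sqrt h\big)\sqrt{h'}&=\Big(d^2+dqq'\big(h+\sqrt h\big)+(qq')^2h^{3/2}\Big)\sqrt{h'}\\&\le d^2\sqrt{h'}+3\,\frac{a_qa_{q'}}q,\end{aligned}\tag{4.3}$$
where the last step uses $d\le q'$, $h\le\sqrt h$ and $qh\le1$. Adding (4.2) and (4.3) proves Proposition 4.1. $\square$

### 4.3 Completion of the Proof of the Moment Estimates

*Proof of (2.2).* For every integer $n\ge1$,
$$\sum_{q\le q'\le n}\gcd(q,q')^2\le\sum_{d\le n}d^2\Big\lfloor\frac nd\Big\rfloor^2\le n^3\le3\sum_{q\le n}q^2.$$
Multiply by $\sqrt{h_n}-\sqrt{h_{n+1}}\ge0$, with $h_{\lfloor Q\rfloor+1}$ read as $0$, and sum over $n\le Q$. The result is
$$\sum_{q\le q'\le Q}\gcd(q,q')^2\sqrt{h_{q'}}\le3A(Q).$$
Summing the bound of Proposition 4.1 over all pairs of denominators therefore gives
$$\operatorname{Var}N(Q)\ll A(Q)D(Q)+A(Q).$$
Finally, by (2.1) and the Cauchy–Schwarz inequality,
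$$\big(\mathbb E\,N(Q)-\kappa A(Q)\big)^2\ll\Big(\sum_{q\le Q}\frac{a_q}{\sqrt q}\Big)^2\le A(Q)D(Q).$$
The sum of the last two estimates is (2.2). This proves Proposition 2.1, and with it the three theorems. $\square$
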